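# Proca stars in AdS Ellis wormholes: existence, positive mass and the black hole limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Proca stars in asymptotically anti-de Sitter (AdS) Ellis wormholes, which so far have been known only numerically. We prove that they exist for every negative cosmological constant, throat parameter and node number, at every frequency below the linear threshold. The two ends may have any relative redshift, which gives asymmetric solutions. Contrary to earlier reports, these wormholes are never massless: a symmetric one has strictly positive mass, even without the Proca field. We also identify the "horizon" seen numerically at low frequency. Symmetric solutions with bounded central radius exist for all small frequencies $\omega$ and converge to two Schwarzschild–AdS exteriors as $\omega\to0$. We obtain the exact limits of the mass, of $\omega Q$ and of $\omega\ln|g_{tt}(0)|$. The curvature between the exteriors diverges, so the limit is not a black bounce.

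## I. INTRODUCTION

Proca stars are self-gravitating bound states of a complex massive vector field. They were constructed by Brito et al. [1] and extended to AdS spacetime by Duarte and Brito [2]. For their scalar counterparts, the boson stars, there are also existence theorems. Bizoń and Wasserman treated the spherical asymptotically flat case [3], and Chruściel et al. obtained small solutions with a negative cosmological constant [4].

The Ellis wormhole [5,6] joins two asymptotic regions through a throat held open by a phantom scalar field. It has been immersed numerically in scalar matter [7,8] and in Proca matter [9]. In the Proca case $g_{tt}$ can become extremely small near the throat, and this was interpreted as the appearance of a horizon. Wormholes approaching a non-extremal black hole are known to develop unbounded curvature in general [10,11].

With a negative cosmological constant, exact Ellis wormholes are known for planar symmetry [12]. The spherical ones were computed by Blázquez-Salcedo et al. [13], and a complex scalar field was added in [14]. Li, Hao, Su and Wang [15] then found two symmetric families with a Proca field. They reported a near "horizon" resembling a black bounce [16], and asked whether asymmetric solutions exist. All of [13–15] conclude from a series expansion that the mass vanishes.

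In this paper we treat the model of [15] analytically. Theorem 1 proves existence at all frequencies below the linear threshold, for any number of nodes, with symmetric or asymmetric boundary conditions. Theorem 2 shows that the mass does not vanish, which corrects [13–15]. Theorem 3 determines the low-frequency limit exactly. The general tools, blow-up barriers [17] and degree theory [18], are classical. The main work lies in a priori estimates that hold at arbitrary amplitude.

The paper is organized as follows. Section II presents the model and reduces its field equations. Section III gives the boundary conditions and three preliminary lemmas. Section IV states and proves the theorems, and Section V lists what remains open.

## II. THE MODEL

### A. Action

The action of [15] is

$$
\int d^4x\sqrt{-g}\left[\frac{\mathcal R-2\Lambda}{2\kappa}+\nabla_\alpha\Phi\nabla^\alpha\Phi-\frac14\mathcal F_{\alpha\beta}\bar{\mathcal F}^{\alpha\beta}-\frac12\mu^2\mathcal A_\alpha\bar{\mathcal A}^\alpha\right], \tag{1}
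$$

where $\Phi$ is the phantom field, $\mathcal F=d\mathcal A$, $\mu>0$ and $\Lambda<0$. By rescaling the fields and lengths we set $\kappa=2$ and $\Lambda=-3$. Thus lengths are measured in units of the AdS radius, and $\mu$ is arbitrary.

### B. Ansatze

The metric used in [15] is

$$
ds^2=-e^BN\,dt^2+pe^{-B}\left(\frac{dr^2}{N}+h\,d\Omega^2\right),\qquad N=1+r^2,\quad h=r^2+r_0^2 .
$$

With $d\sigma=dr/\sqrt{hN}$ it becomes

$$
ds^2=-a^2dt^2+R^2(d\sigma^2+d\Omega^2),\qquad |\sigma|<\sigma_0=\int_0^\infty\frac{dr}{\sqrt{hN}} . \tag{2}
$$

The map $r_0\mapsto\sigma_0$ is a decreasing bijection of $(0,\infty)$. Fixing the throat parameter therefore means fixing the conformal length of the wormhole. We write

$$
y=R^2,\qquad A=a^2,\qquad V=e^v=a/R,\qquad W=aR,\qquad z=\sigma_0-|\sigma| .
$$

We also use the proper, tortoise and affine coordinates

$$
dl=R\,d\sigma,\qquad dx=d\sigma/V,\qquad d\rho=W\,d\sigma .
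$$

A dot means $d/d\sigma$, a prime means $d/dl$, and subscripts denote the other derivatives.

For the matter we take $\mathcal A=(f\,dt+ig\,dl)e^{-i\omega t}$ and $\Phi=\phi(\sigma)$. The phantom equation gives $\dot\phi=\sqrt{\mathcal D}/W$, where $\mathcal D$ is the scalar charge of [15]. As for linear monopole modes [19], the Proca equation is simplest in terms of the electric flux $u=y(f'-\omega g)/a$. It reads

$$
g=-\frac{\omega u}{\mu^2ay},\qquad u'=\frac{\mu^2yf}{a}.
$$

The function $f$ is the $F$ of [15], and $u$ has the same zeros as their $G$. Define

$$
U=\frac{u^2}{y},\qquad P=\frac{\mu^2f^2}{V^2},\qquad T=\frac{\omega^2u^2}{\mu^2W^2}.
$$

The total energy density and pressures are

$$
\begin{aligned}
2y\varepsilon&=U+P+T-2\mathcal D/W^2,\\
2yp_r&=-U+P+T-2\mathcal D/W^2,\\
2yp_\perp&=U+P-T+2\mathcal D/W^2 .
\end{aligned}\tag{3}
$$

The Einstein equations are

$$
\begin{gathered}
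(ya')'=ay\,(3+\varepsilon+p_r+2p_\perp),\qquad (aRR')'=a\,[1+3y-y(\varepsilon-p_r)],\\
R'^2+2RR'a'/a=1+3y+2yp_r .
\end{gathered}
$$

The first two do not contain $\mathcal D$. Put $J=ya_x/a$ and $q=y_x/y$. Together with the Proca equation they become

$$
y_{xx}=2A(1+3y-\chi U),\qquad J_x=A(3y+\chi U+2P), \tag{4}
$$

$$
u_x=\mu^2yf,\qquad f_x=\left(A-\frac{\omega^2}{\mu^2}\right)\frac uy , \tag{5}
$$

with $\chi=1$. It will be useful to allow any constant $\chi\in[0,1]$, and all our estimates are uniform in $\chi$. Note that $W\,d\sigma=A\,dx$ and $AP=\mu^2yf^2$.

Since $\dot W=J+y_x/2$ and $\Gamma:=W\dot v=J-y_x/2$, Eqs. (4) are equivalent to

$$
\ddot W=W\left(1+2P+6W/V\right), \tag{6}
$$

$$
\dot\Gamma=W(2\chi U+2P-1). \tag{7}
$$

The third Einstein equation is

$$
2\mathcal D=Ay(1+3y)-\tfrac14y_x^2-Jy_x+\mu^2y^2f^2+\left(\frac{\omega^2}{\mu^2}-A\right)u^2 . \tag{8}
$$

For $\chi=1$, differentiation with (4) and (5) shows that the right side is constant. So (8) merely defines $\mathcal D$.

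The phantom field is automatically real. At the minimum of $y$ we have $y_x=0$ and $U\le1+3y$, so $2\mathcal D\ge\mu^2y^2f^2+\omega^2u^2/\mu^2$. This is positive if $u\not\equiv0$. If $u\equiv0$, then $2\mathcal D=Ay(1+3y)>0$ at that point.

## III. BOUNDARY CONDITIONS

By a *solution* we mean a smooth solution of (4), (5) on $|\sigma|<\sigma_0$ with $a,R,\omega>0$ and

$$
V(\pm\sigma_0)=e^{\pm\delta},\quad W(\pm\sigma_0)=\infty,\quad f(\pm\sigma_0)=0,\quad S:=\int W(U+P)\,d\sigma<\infty . \tag{9}
$$

Unless stated otherwise, $\chi=1$. The constant $\delta$ measures the relative redshift of the two ends. By Lemma 1 below, (9) gives $B(\pm\infty)=\ln p(\pm\infty)=\pm2\delta$, so $\delta=0$ is the boundary condition of [15].

A solution is *symmetric* if $a$ and $R$ are even. This is impossible for $\delta\neq0$. We denote by $n$ the number of zeros of $u$. Case I of [15] has $n=1$, and case II has even $n$.

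We first solve (6), (5) and (7) one at a time.

**Lemma 1.** *Let $V>0$ and $P\ge0$ be continuous on $[-\sigma_0,\sigma_0]$. Then (6) has a unique positive solution with $W(\pm\sigma_0)=\infty$. It is convex and satisfies*

$$
W\le\frac{4\sigma_0^2\max V}{(\sigma_0^2-\sigma^2)^2},\qquad z^2W\to V,\quad \frac{z|\dot W|}{W}\to2\quad(z\to0).
$$

*In the supremum norm, $\ln(z^2W)$ depends continuously on $(v,P)$ and is bounded on bounded sets.*

*Proof.* The function $w_0=(\sigma_0^2-\sigma^2)^{-2}$ obeys $4\sigma_0^2w_0^2\le\ddot w_0\le24\sigma_0^2w_0^2$. Hence $4\sigma_0^2(\max V)w_0$ is a supersolution. For $j^2=1+2\max P$ and small $\epsilon$, the function $\epsilon w_0\cosh j\sigma$ is a smaller subsolution. Solving between these barriers on an increasing sequence of intervals gives a solution.

Near an end, any solution obeys $\ddot W=(6/V+o(1))W^2$. Multiplying by $\dot W$ and integrating gives $\dot W^2=(4/V+o(1))W^3$, and the two limits follow.

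Let $W_1,W_2$ be solutions for two sets of data. At the ends $W_2/W_1\to V_2/V_1$. At an interior maximum of this ratio, $\ddot W_2/W_2\le\ddot W_1/W_1$. Therefore

$$
\sup\frac{W_2}{W_1}\le\sup\frac{V_2}{V_1}\left(1+\frac{V_1|P_1-P_2|}{3W_1}\right),
$$

which proves uniqueness and continuity. ∎

For given $V,W$, Eqs. (5) form an eigenvalue problem with Rayleigh quotient

$$
\omega^2=\frac{\int(V^2\dot u^2/W+\mu^2Vu^2)\,d\sigma}{\int u^2/W\,d\sigma}=\frac{\int(u_x^2+\mu^2Au^2)\,y^{-1}dx}{\int u^2y^{-1}dx}. \tag{10}
$$

The condition $S<\infty$ says that $u$ lies in the space $\mathcal H$ with squared norm $\int(z^2\dot u^2+u^2)\,d\sigma$.

**Lemma 2.** *For $V,W$ as in Lemma 1, the eigenvalues $\mu^2\min A<\omega_0^2<\omega_1^2<\cdots$ are simple and are given by the min–max principle. The eigenfunction $u_n$ has exactly $n$ zeros. For each eigenfunction, $f\in H^1$, and both $f$ and $uf$ vanish at the ends. The eigenvalue and the normalized eigenfunction $\pm u_n\in\mathcal H$ depend continuously on $(v,P)$.*

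*Proof.* The numerator of (10) is an equivalent squared norm on $\mathcal H$, and the denominator is comparable to $\int z^2u^2d\sigma$. The embedding of $\mathcal H$ in $L^2(z^2d\sigma)$ is compact. So the spectrum is discrete and min–max applies.

By (5), $\dot f\in L^2$. Since also $f/z\in L^2$, the function $f$ vanishes at the ends. For any two eigenfunctions, $u_1f_2/z$ is integrable and $u_1f_2$ has an integrable derivative, so $u_1f_2$ vanishes at the ends. Thus all boundary Wronskians vanish, and the eigenvalues are simple.

Sturm comparison now places a zero of $u_n$ in each nodal interval of $u_{n-1}$, giving at least $n$ zeros. Using the nodal pieces of $u_n$ as test functions gives at most $n$. Finally, both quadratic forms vary continuously in norm, and hence so do simple eigenpairs. ∎

From (5),

$$
(uf)_x=A(U+P)-\frac{\omega^2u^2}{\mu^2y}. \tag{11}
$$

The Noether charge density is $j^t=\omega u^2/(\mu^2Ay^2)$. Let $Q$ be the charge of the whole spacetime. Integrating (11) gives

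$$
s:=\int\frac{u^2}{W}\,d\sigma,\qquad Q=\frac{4\pi\omega s}{\mu^2},\qquad S=\frac{\omega^2s}{\mu^2}=\frac{\omega Q}{4\pi}. \tag{12}
$$

**Lemma 3.** *Given $W$ as in Lemma 1 and $U,P\ge0$ with $S<\infty$, Eq. (7) has a unique solution with $v(\pm\sigma_0)=\pm\delta$. It satisfies $v\le|\delta|+4\sigma_0^2$, and $|v|$ obeys the same bound if $U=P=0$. If $\sigma_*$ is the minimum point of $W$, then*

$$
|\dot v|\le2\sigma_0+\frac{|\Gamma(\sigma_*)|+2S}{\min W}. \tag{13}
$$

*Proof.* Write $v=v_0+v_1$, where $W\dot v_0=-\int_{\sigma_*}^\sigma W$ and $v_0(\sigma_*)=0$. Convexity of $W$ gives $|\dot v_0|\le|\sigma-\sigma_*|$, so $|v_0|\le2\sigma_0^2$.

The function $W\dot v_1$ is nondecreasing, with variation at most $2S$. Its value $\Gamma(\sigma_*)$ at $\sigma_*$ is fixed by $\int\dot v\,d\sigma=2\delta$. This gives existence, uniqueness and (13). Moreover $v_1$ takes its maximum at an end, and it is monotone if $U=P=0$. The bounds on $v$ follow. ∎

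## IV. ANALYTICAL RESULTS

Below, $c$ and $C$ are positive constants that may change from line to line. Unless stated otherwise, they depend only on $\mu,r_0,\delta,n$.

### A. Symmetric and Asymmetric Solutions

**Theorem 1.** *Fix $\mu>0$, $r_0>0$, $\delta\in\mathbb R$ and $n\ge0$. The wormholes without Proca field form a nonempty compact set. Let $\omega_n^*>0$ be the minimum of the normal frequency $\omega_n$ on this set. For every $0<\omega<\omega_n^*$ there is a solution with $Q>0$ in which $u$ has exactly $n$ zeros.*

*These solutions can be chosen in one connected set that starts at a wormhole without Proca field. For $\delta=0$ they can be chosen symmetric, with $u$ of parity $(-1)^n$. All are smooth and have no horizon.*

The proof rests on two a priori estimates. They also apply when $u\equiv0$, if $\omega$ is taken to be $\omega_n$.

Since $J_x>0$, the function $a$ has a single critical point, which is its minimum. We put $l=0$ there. The set $\mu^2A\ge2\omega^2$ consists of two *outer regions*. We state results for the right one, and the left one is its mirror image.

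**Lemma 4.** *Every solution with $n$ nodes has the following properties.*

*(a) $V\le C$, $W\le C/z^2$, $|\dot W|\le C/z^3$ and $y\ge c$.*

*(b) There is a constant $k$ such that $q_x\le k^2A-q^2$. If $a\le a_1$ on $[x_-,x_+]$, then*

$$
-ka_1-\frac1{x_+-x}\le q\le ka_1+\frac1{x-x_-}. \tag{14}
$$

*(c) $\omega\le C$, and the total tortoise length $X=\int dx$ is at most $C/\omega$.*

*(d) If $u\not\equiv0$, then in the right outer region $uf<0$, $|f|$ decreases, and*

$$
\int_\sigma^{\sigma_0}W(U+P)\,d\sigma\le2|uf|(\sigma). \tag{15}
$$

*If in addition $q\le k_1a$ from some point of this region onward, then from that point onward*

$$
|u|\le C(k_1)\,y|f|/a . \tag{16}
$$

*Proof.* (a) The first three bounds follow from Lemmas 3 and 1 and the convexity of $W$.

Let $y$ be minimal at $\sigma_m$. By convexity, $W$ is nondecreasing in at least one direction from $\sigma_m$, say to the right. Let $\bar y$ be the maximum of $y$ on $[\sigma_m,\sigma]$. Equation (4) gives $(W\dot y/y)^{\cdot}\le2W(1+3y)$, and hence $\dot y/y\le4\sigma_0(1+3\bar y)$. So $\ln[\bar y/(1+3\bar y)]$ has derivative at most $4\sigma_0$. It tends to $\ln\frac13$ at the end, which gives $\min y\ge\frac13e^{-8\sigma_0^2}$.

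(b) By (a) and (4), $y_{xx}\le k^2Ay$, which is the stated inequality for $q$. The right side of (14) is a supersolution of it and is infinite at $x_-$. The lower bound follows by reflection.

(c) Suppose $a\le a_1$ on an interval of tortoise length $X_1$. Take a subinterval of length $X_2=\min(X_1,1/a_1)$. On its middle third, (14) gives $|q|\le C/X_2$, so $y$ varies there by a bounded factor. Inserting $n+1$ test functions with disjoint supports in (10) gives

$$
\omega\le C_1\max(a_1,1/X_1). \tag{17}
$$

On $|\sigma|\le\sigma_0/2$ we have $A=VW\le C$, and this interval has tortoise length at least $c$. Thus $\omega\le C$.

Now take $a_1=\omega/2C_1$. By (17), the interval $\{a\le a_1\}$ has tortoise length at most $C_1/\omega$.

For $l>0$, apply (14) on the interval from $l=0$ to the given point. This gives $y'/y=q/a\le k+1/l$. By (4), $\theta=a'/a\ge0$ then satisfies $\theta'\ge3-\theta^2-(k+1)\theta$ for $l\ge1$. Hence $\theta\ge c$ for $l\ge2$, and the same holds on the left. So $a$ grows exponentially for $|l|\ge2$, and $\int_{a>a_1}dl/a\le C/a_1$.

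(d) In the outer region, (11) gives $(uf)_x\ge\frac12A(U+P)>0$. Since $uf$ vanishes at the end, we get $uf<0$ and (15). Then (5) shows that $|f|$ decreases.

The positive function $\eta=-yf/(au)$ obeys

$$
\eta'=\left(\frac{y'}y-\theta\right)\eta-1+\frac{\omega^2}{\mu^2A}+\mu^2\eta^2\le-\frac12+k_1\eta+\mu^2\eta^2 .
$$

If $\eta$ were ever smaller than a constant depending on $k_1$ and $\mu$, it would reach zero at finite $l$. But $l$ extends to infinity. This proves (16). ∎

**Lemma 5.** *For $\omega\ge\omega_{\min}>0$, the quantities $\sup|v|$, $\sup|f|$ and $s$ are bounded by a constant depending only on $\mu,r_0,\delta,n,\omega_{\min}$.*

*Proof.* Constants may now depend on $\omega_{\min}$, so $X\le C$. Choose a constant $K$ with $\mu^2K^2\ge2\omega^2$ and with $a\le K$ on $|\sigma|\le\sigma_0/2$. Let $I$ be the interval $\{a\le K\}$.

*The radius.* Since $\int d\sigma/V\le C$, there is a point $\sigma_1$ with $|\sigma_1|\le\sigma_0/4$ at which $V\ge c$. There $y=W/V\le C$, and (14) gives $|q|\le C$. On $I$ we have $q_x\le k^2K^2$. Integrating away from $\sigma_1$ in both directions gives $y\le C$ on $I$, and $q\le C$ at its right endpoint.

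Beyond that endpoint $a$ increases, so (b) gives $q\le Ca$. Thus $R$ grows at most exponentially in $l$, and $z=\int dl/R\ge c$ at the endpoint. The same holds on the left. Equation (6) and Lemma 4(a) now give

$$
\int_I\mu^2yf^2\,dx=\int_IWP\,d\sigma\le C. \tag{18}
$$

*The Proca field.* On $I$, the linear system (5) has bounded coefficients and an interval of bounded length. So $|u|+|f|$ is everywhere comparable to its maximum $\alpha$ on $I$. By (16), $|f|\ge c\alpha$ at the right endpoint. Since $|f_x|\le C\alpha$, this persists on a subinterval of $I$ of length $c$. Then (18) gives $\alpha\le C$. By Lemma 4(d) and (12), $\sup|f|$, $S$ and $s$ are bounded.

*The redshift.* The function $J$ vanishes at a point of $I$, and $J_x\le C$ on $I$. Hence $|(\ln a)_x|\le C$ on $I$. It follows that $a\ge c$ and $W\ge c$ everywhere. Also $\Gamma=J-y_x/2$ is bounded at $\sigma_1$, and therefore at $\sigma_*$ by (7). Now (13) bounds $\dot v$, and hence $v$. ∎

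*Proof of Theorem 1.* We use the Leray–Schauder continuation theorem [18] in the following form. Let $\mathcal X$ be a Banach space. Let $\mathcal T:[0,\infty)\times\mathcal X\to\mathcal X$ be continuous and compact on bounded sets, and let $\mathcal T(0,\cdot)$ have bounded range. Then the set $\{(s,\xi):\xi=\mathcal T(s,\xi)\}$ has an unbounded connected component meeting $s=0$.

Take $\mathcal X=C([-\sigma_0,\sigma_0])^2$. For $\xi=(v,w)$, define $\mathcal T(s,\xi)$ in three steps.

1. Find $W$ from Lemma 1 with $P=\mu^2e^{-2v}\max(w,0)$.
2. Take the $n$th eigenpair $(\omega,u)$ of Lemma 2, normalized by $\int u^2/W\,d\sigma=s$, and let $f$ be given by (5).
3. Find $\tilde v$ from Lemma 3 with $U=u^2V/W$ and $P=\mu^2f^2/V^2$. Set $\mathcal T(s,\xi)=(\tilde v,f^2)$.

The map is continuous by Lemmas 1 and 2 and the integral formula for $\tilde v$. On bounded sets, $f$ is bounded in $H^1$ and $\tilde v$ is uniformly Lipschitz, so the map is compact. At $s=0$ its range is bounded by Lemma 3.

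The fixed points are exactly the solutions, smoothness following from the differential equations. Those with $s=0$ are the wormholes without Proca field, and they form a compact set.

We obtain an unbounded connected set of solutions that meets $s=0$. On it $\omega$ is continuous and takes a value at least $\omega_n^*$. By Lemma 5, its infimum is zero. So $\omega$ takes every value in $(0,\omega_n^*)$, and $s>0$ at these values by the definition of $\omega_n^*$.

For $\delta=0$, restrict $\mathcal T$ to even functions. Uniqueness in Lemmas 1–3 shows that this subspace is preserved. A simple eigenfunction with $n$ zeros then has parity $(-1)^n$. ∎

The same proof works if $\chi$ is a continuous function of $y(0)$ with values in $[0,1]$. We use this in Section IV C.

### B. The Mass

At each end we rescale $t$ so that $V\to1$ there.

**Theorem 2.** *At each end of any solution, with or without Proca field, there is a finite $M$ such that*

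$$
-g_{tt}=R^2+1-\frac{2M}R+o(R^{-1}),\qquad R'^2=R^2+1-\frac{2M}R+o(R^{-1}). \tag{19}
$$

*At least one of the two masses is strictly positive. For a symmetric solution,*

$$
M=\frac b3+\frac{\omega Q}{12\pi},\qquad b=\lim_{\sigma\to\sigma_0}\left(R-\int_0^\sigma W\,d\sigma\right)>0 . \tag{20}
$$

The energy at each end is $8\pi M/\kappa=4\pi M$. So (20) says that the total energy of a symmetric solution exceeds $\frac23\omega Q$.

*Proof.* We work at the right end and measure $\rho$ from $\sigma_*$. Let $m=\frac12R(1+y-R'^2)$ be the Misner–Sharp mass. The Einstein equations imply

$$
m_\rho=y\varepsilon R_\rho,\qquad R_{\rho\rho}=-\frac RA(\varepsilon+p_r). \tag{21}
$$

Lemma 1 and (13) give $R_\rho\to1$. By (3) and (12), both $y\varepsilon$ and $yp_r$ are integrable in $\rho$. Hence $m$ has a finite limit $M$, and $R_\rho=1+o(R^{-3})$. Since $A=R'^2/R_\rho^2$, this proves (19). It also shows that $b=\lim(R-\rho)$ exists.

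Let $S_+$ be the part of $S$ coming from $\sigma>\sigma_*$. Equation (7) gives $\Gamma=\Gamma(\sigma_*)+2S_++b-R+o(1)$. Integrate $(V^2)_\rho=2\Gamma/y^2$ from infinity, and compare with $V^2=1+R^{-2}-2MR^{-3}+o(R^{-3})$. The result is

$$
3M=b+\Gamma(\sigma_*)+2S_+ . \tag{22}
$$

Reflection changes the sign of $\Gamma(\sigma_*)$, so we can choose the end for which $\Gamma(\sigma_*)\ge0$. In the symmetric case $\sigma_*=0$, $\Gamma(0)=0$ and $2S_+=S$. It remains to prove $b>0$.

Put $Y=W^2$. Equations (6) and (7) give

$$
Y_{\rho\rho}\ge2+12y,\qquad Y_\rho(0)=0,\qquad y=\sqrt Y\,e^{-v}\ge\sqrt Y\exp\left(-\int_\rho^\infty\frac{\tilde\rho\,d\tilde\rho}{Y}\right). \tag{23}
$$

Suppose $Y\ge\rho^2+\lambda\rho^4$ on $[0,\infty)$ for some $\lambda\in(0,1]$. The exponential in (23) is then at least $[\lambda\rho^2/(1+\lambda\rho^2)]^{1/2}$, so $y\ge\sqrt\lambda\,\rho^2$. Integrating twice gives

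$$
Y\ge Y(0)+\rho^2+\sqrt\lambda\,\rho^4 .
$$

The supposition holds for small $\lambda$, because $Y-\rho^2\ge Y(0)>0$ and $Y/\rho^4\to1$. Iterating $\lambda\mapsto\sqrt\lambda$, we conclude that

$$
\Delta:=Y-\rho^2-\rho^4\ge Y(0)>0 .
$$

Using (23) once more, now with $\lambda=1$,

$$
\Delta_{\rho\rho}\ge\frac{12\rho\,\Delta}{\sqrt{1+\rho^2}\,\big(\sqrt Y+\rho\sqrt{1+\rho^2}\big)} .
$$

Thus $\Delta_\rho>0$ for $\rho>0$. For large $\rho$ we also get $\Delta_{\rho\rho}\ge6\rho^{-2}(1-C/\rho)\Delta$, with $C$ depending on the solution.

The function $\psi=\rho^3+2C\rho^2$ satisfies the reverse inequality for $\rho\ge6C$. At one large value of $\rho$, choose $\epsilon>0$ with $\Delta\ge\epsilon\psi$ and $\Delta_\rho\ge\epsilon\psi_\rho$. By comparison, $\Delta\ge\epsilon\psi$ from there on. On the other hand, (19) gives $\Delta=4b\rho^3+o(\rho^3)$. Hence $b>0$. ∎

We can now locate the missing term in [13–15]. From (19),

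$$
z=\frac1R-\frac1{6R^3}+\frac M{4R^4}+o(R^{-4}),
$$

while (2) gives $z=r^{-1}-\frac16(1+r_0^2)r^{-3}+O(r^{-5})$. Therefore

$$
-g_{tt}=r^2+1+\frac{r_0^2}3-\frac{3M}{2r}+o(r^{-1}). \tag{24}
$$

The first three terms agree with [15]. The coefficient of $1/r$ is an integration constant, which the series in those papers omit. Their numerical boundary conditions do not involve this constant, so their computed profiles are unaffected.

### C. The Black Hole Limit

A Schwarzschild–AdS exterior with horizon radius $R_h$ has conformal length

$$
\int_0^1\frac{d\zeta}{\sqrt{R_h^2(1-\zeta^3)+\zeta^2(1-\zeta)}},\qquad \zeta=R_h/R. \tag{25}
$$

This decreases strictly from $\infty$ to $0$ as $R_h$ grows. Let $R_h$ be the unique radius for which it equals $\sigma_0$. The mass and surface gravity of this black hole are

$$
M_h=\tfrac12R_h(1+R_h^2),\qquad \kappa_h=\frac{1+3R_h^2}{2R_h}.
$$

Define

$$
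\tau_n=\frac{(n+1)\pi}2,\qquad \gamma_n=\begin{cases}\tau_n,&n\text{ odd},\\ \tau_n-1/\tau_n,&n\text{ even}.\end{cases}
$$

**Theorem 3.** *Fix $\mu$, $r_0$ and $n$, and let $\delta=0$.*

*(i) Take any sequence of symmetric $n$-node solutions with $\omega\to0$ and $R(0)$ bounded. Then $a$ and $R$ converge, locally uniformly on $0<|\sigma|<\sigma_0$, to two copies of the Schwarzschild–AdS exterior of radius $R_h$. Moreover*

$$
R(0)\to R_h,\qquad M\to M_h,\qquad \omega Q\to4\pi\kappa_hR_h^2,\qquad \frac{\mathcal D}\omega\to\frac{\kappa_hR_h^4}{2\tau_n}, \tag{26}
$$

$$
\omega\ln|g_{tt}(0)|\to-\gamma_n\kappa_h . \tag{27}
$$

*The Kretschmann scalar $\mathcal K$ satisfies $\liminf\,\omega\ln\sup\mathcal K\ge2\gamma_n\kappa_h$. For even $n$, however, $\mathcal K(0)=O(\omega^{-2})$.*

*(ii) For every sufficiently small $\omega$ there is a symmetric $n$-node solution, and these solutions can be chosen with $R(0)\to R_h$.*

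*Proof.* We work on $x\ge0$, with $x=0$ at the center, and write $y_0=y(0)$. In Steps 1–3 we allow any $\chi\in[0,1]$ and assume only that

$$
y\ge c\,y_0\quad\text{everywhere}. \tag{28}
$$

Constants may depend on the one in (28). By Lemma 4(a), (28) holds whenever $R(0)$ is bounded. Since $q(0)=0$ and $a$ increases, Lemma 4(b) gives $q\le ka$. So (16) holds throughout the outer region.

*Step 1: a thin layer forms.* We have $\dot V=\Gamma/y\le CS/y_0$. Also $V(\sigma_0)=1$, and $V(0)\le C\omega$ by Lemma 2. Hence $S\ge cy_0$ for small $\omega$.

Let $x_1$ be the point where $\mu^2A=2\omega^2$. Since $x_1\le C/\omega$ and $q\le C\omega$ on $[0,x_1]$, the function $y$ is comparable to $y_0$ there. Written for the pair $(\omega u/y_0,f)$, system (5) then has coefficients $O(\omega)$. So $\omega|u|/y_0+|f|$ is comparable to its maximum $\alpha$ on $[0,x_1]$.

By (16), $|f(x_1)|\ge c\alpha$. Moreover $f$ has a zero in $[0,x_1]$. For even $n$ it is at $x=0$. For odd $n$, the product $uf$ changes from positive to negative, which by (11) can happen only at a zero of $f$. Since $|f_x|\le C\omega\alpha$, there is an interval $[x_1-2c/\omega,x_1]\subset[0,x_1]$ on which $|f|\ge c\alpha$.

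By (12), $S=2(\omega^2/\mu^2)\int_{x>0}u^2y^{-1}dx$. The part with $x>x_1$ contributes at most $S/2$. Therefore $S\le Cy_0\alpha^2/\omega$. Equation (4) now gives

$$
J\ge cy_0\alpha^2/\omega\ge cS\ge cy_0\qquad(x\ge x_1-c/\omega).
$$

Thus $(\ln a)_x=J/y\ge c$ on $[x_1-c/\omega,x_1]$. As $a$ is increasing and $x_1\le C/\omega$, we obtain

$$
a(x)\le C\omega\,e^{-c(x_1-x)}\qquad(0\le x\le x_1). \tag{29}
$$

In particular $\sigma(x_1)=\int_0^{x_1}V\,dx\le C\omega$. By (6),

$$
y_0\alpha^2/\omega\le C\int_0^{\sigma(x_1)}WP\,d\sigma\le C\dot W(\sigma_0/2)\le C .
$$

Together these inequalities show that $y_0$, $S$ and $\alpha^2/\omega$ are bounded above and below by positive constants.

*Step 2: the matter is confined to the layer.* On $[0,x_1]$ we have $u^2\le C/\omega$. So (29) and (4) give

$$
\int_0^{x_1}AU\,dx\le C\omega,\qquad |y_x|\le C\omega e^{-2c(x_1-x)},\qquad y=y_0+O(\omega). \tag{30}
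$$

Beyond $x_1$ we have $J\ge c$ and $q\le ka$, so $dy/da\le Cy^2$. Hence there is a constant $a_2>0$ such that $y\le C$ up to the point $x_2$ where $a=a_2$. On $[x_1,x_2]$ we have $(\ln a)_x\ge c$, so $x_2-x_1\le C|\ln\omega|$.

By (16), $|u(x_2)|\le C\sqrt\omega$. Integrating $u_x=\mu^2yf$ backward gives $|u(x_1)|\le C\sqrt\omega\,|\ln\omega|$. Then (15) yields

$$
\int_{x>x_1}A(U+P)\,dx\le C\omega|\ln\omega| . \tag{31}
$$

On $[x_1,x_2]$ we also have $\int_0^xA\,dx\le CA$. Integrating (4) therefore gives

$$
|y_x|+|y-y_0|+|J-J(x_1)|\le CA+C\omega|\ln\omega|^2 . \tag{32}
$$

On the same interval, $\dot a=RJ/y$ lies between two positive constants.

*Step 3: the exterior.* We have $|\dot V|\le(S+\sigma W)/y\le C$, and $W$ is convex and locally bounded. Along a subsequence, $V$ converges uniformly on $[0,\sigma_0]$, $W$ converges locally uniformly on $[0,\sigma_0)$, and $y_0$ and $J(x_1)$ converge.

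By Step 2, the limit of $V$ is positive for small $\sigma>0$. Since $\dot v\ge-\sigma_0$, it is positive on $(0,\sigma_0]$. The bound $y'/y\le k$ gives $R\ge c/z$, so the limit of $W$ blows up at $\sigma_0$.

By (31), the limit solves (4) with $U=P=0$. By (32), it has $a\to0$, $y_x\to0$, $y\to\lim y_0$ and $J\to\lim J(x_1)$ as $\sigma\to0$. Its constant (8) therefore vanishes, so it is a vacuum solution.

Equation (21) then gives $R_\rho=1$ and $A=R^2+1-2m/R$ with constant $m$. The horizon lies at $\sigma=0$, so (25) identifies its radius as $R_h$. Since $J/y=a'$, we obtain

$$
y_0\to R_h^2,\qquad J(x_1)\to\kappa_hR_h^2 . \tag{33}
$$

These limits do not depend on the subsequence.

*Step 4: the interior of the layer.* Now let $\chi=1$. Set $\tau=\omega x$, $\hat u=\sqrt\omega\,u$ and $\hat f=f/\sqrt\omega$. On $[0,x_1]$, the sum $|\hat u|+|\hat f|$ is bounded above and below, and $\hat u(x_1)\to0$. By (29), $\int(A/\omega^2)\,d\tau\to0$.

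Along a subsequence $\omega x_1\to\tau_*>0$, and (5) converges to

$$
\hat u_\tau=\mu^2R_h^2\hat f,\qquad \hat f_\tau=-\frac{\hat u}{\mu^2R_h^2}.
$$

Hence, for some $f_*\ne0$,

$$
\hat f\to f_*\cos(\tau_*-\tau),\qquad \hat u\to-\mu^2R_h^2f_*\sin(\tau_*-\tau). \tag{34}
$$

Parity makes $2\tau_*$ a multiple of $\pi$. The function $u$ has no zeros in the outer regions. It also has none on $[x_1-c/\omega,x_1]$, where $f$ keeps its sign and $|u|$ grows inward. The zeros of the limit are simple, so exactly $n$ of them lie in $(-\tau_*,\tau_*)$. Thus $\tau_*=\tau_n$.

By (4) and (30), uniformly in the layer,

$$
\frac Jy\to2\mu^2f_*^2\int_0^\tau\cos^2(\tau_n-\tilde\tau)\,d\tilde\tau .
$$

Evaluating this at $\tau_n$ and using (33) gives $\mu^2f_*^2=\kappa_h/\tau_n$. One more integration gives

$$
\omega\ln\frac{A(x_1)}{A(0)}\to\frac{4\kappa_h}{\tau_n}\int_0^{\tau_n}\tau\cos^2\tau\,d\tau=\gamma_n\kappa_h .
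$$

Since $\omega\ln A(x_1)\to0$, this is (27).

By (30) and (31), $S=J(x_1)+o(1)$, and (12) gives the limit of $\omega Q$. Evaluating (8) at $x=0$ with (34) gives $2\mathcal D/\omega\to\mu^2R_h^4f_*^2$, as claimed.

For $\sigma\ge\sigma_0/2$, the derivative $R_\rho=y'/(2yV)$ is uniformly bounded, because $y'/y\le k$ and $y_x\ge-2S$. Also $T\le U$ there. So (21), (3), (31) and $\mathcal D\to0$ give $M-m(\sigma_0/2)\to0$. By Step 3, $m(\sigma_0/2)\to M_h$. This completes (26).

The Kretschmann scalar is

$$
\mathcal K=4\Big(\frac{a''}a\Big)^2+8\Big(\frac{a'R'}{aR}\Big)^2+8\Big(\frac{R''}R\Big)^2+4\Big(\frac{1-R'^2}{R^2}\Big)^2 .
$$

In the layer, (4) gives $y_x\le CA/\omega$, and hence

$$
\frac{a''}a=3+\frac{U+2P}y-\frac{Jy_x}{Ay^2}\ge\frac{2\mu^2f^2}A-\frac C\omega .
$$

At a small fixed $\tau>0$ we have $f^2\ge c(\tau)\omega$ and $\omega\ln A\to-\gamma_n\kappa_h+O(\tau)$. Letting $\tau\to0$ proves the lower bound on $\sup\mathcal K$.

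For even $n$, the center has $f=a'=R'=0$ and $U=O(1/\omega)$. So $\mathcal K(0)=O(\omega^{-2})$. This proves (i).

*Step 5: existence.* Choose a continuous function $\chi(y_0)\in[0,1]$ equal to $1$ for $y_0\le R_h^2+1$ and to $0$ for $y_0\ge R_h^2+2$. The proof of Theorem 1 gives symmetric $n$-node solutions of this modified problem for all small $\omega$.

They all satisfy (28) with a uniform constant. If $y_0\le R_h^2+2$, this follows from Lemma 4(a). Otherwise $\chi=0$, and (4) shows that $y$ increases. Steps 1–3 therefore give $y_0\to R_h^2$. So $\chi=1$ for small $\omega$, and the solutions satisfy the original equations. This proves (ii). ∎

Theorem 3 accounts for several numerical observations of [15]. The value $|g_{tt}(0)|$ is exponentially small in $1/\omega$, although it is never zero. For even $n$, the largest curvature lies away from the center, so it occurs on both sides. This is the double peak found in case II. Since the curvature is unbounded, in agreement with [10,11], the limit is not a regular black bounce.

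The constant in (27) can also be compared with the published data. For $\Lambda=-10$ and $r_0=1$ in the units of [15], a rough evaluation of (25) by hand gives $R_h\approx1.15$ AdS radii and $\pi\kappa_h\approx12.4$. For case I, Table II of [15] lists $|g_{tt}(0)|=0.0022$ at $\omega=1.6$ and $0.00073$ at $\omega=1.4$. The corresponding slope of $-\ln|g_{tt}(0)|$ against $1/\omega$ is also about $12.4$. This is only a consistency check and plays no part in the proof.

## V. CONCLUSION AND OUTLOOK

We have proved that Proca stars in AdS Ellis wormholes exist for every throat parameter, node number and relative redshift, at all frequencies below the linear threshold. No smallness of the amplitude is required. Symmetric solutions have positive mass, bounded below in terms of the Noether charge. This positivity includes the pure AdS Ellis wormhole of [13].

At low frequency, symmetric solutions with bounded central radius consist of two black hole exteriors joined by a thin layer of Proca and phantom matter. The limiting black hole depends only on $r_0$ and $\Lambda$. In terms of its Hawking temperature $T_H$ and entropy $S_H$, the charge law in (26) reads $\omega Q\to2T_HS_H$.

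Several questions remain open. The asymmetry in Theorem 1 is imposed through $\delta\ne0$, and we have not decided whether it also arises spontaneously at $\delta=0$, as it does for $\Lambda=0$ [8,9]. We have not excluded other low-frequency sequences with $R(0)\to\infty$. Consequently, we have not shown that the solutions of Theorem 3(ii) always lie on the branch that starts at the linear threshold. Uniqueness and dynamical stability are also not addressed here.
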